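\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{fact}[theo]{Fact}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LX}{\mathcal{L}_X}
\newcommand{\LB}{\mathcal{L}_B}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oP}{o_{\PP}}

\title[Local time of a diffusion in a L\'evy environment]{A short proof of the limit laws for the local time of a diffusion in a spectrally negative L\'evy environment}
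\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V\'echambre determined the limit law of the supremum of the local time of a transient diffusion in a spectrally negative L\'evy potential. We give a short proof which does not decompose the potential into valleys. In the sub-ballistic case, we consider the first time at which the local time exceeds a high level, and we obtain the limit of its Laplace transform from two linear equations. The original assumptions of unbounded variation and of a moment of order $p>1$ are not needed. In the ballistic case, the limit laws of the supremum and of the favorite site come from optional stopping and the ergodic theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $(V(x),\ x\in\mathbb{R})$ be a two-sided L\'evy process with $V(0)=0$ and without positive jumps. We assume that $V$ is not monotone and tends to $-\infty$ at $+\infty$. The Laplace exponent $\Psi_V(\lambda):=\log\EE[e^{\lambda V(1)}]$ then has a unique positive zero $\kappa$. It is negative on $(0,\kappa)$ and positive on $(\kappa,\infty)$. Given $V$, let $X$ be the diffusion started at $0$ with generator
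\[
\frac12 e^{V(x)}\frac{d}{dx}\Big(e^{-V(x)}\frac{d}{dx}\Big).
\]
We always work under the annealed probability $\PP$. Let $\LX(t,x)$ be the local time of $X$, taken continuous in $t$ and c\`adl\`ag in $x$. Its supremum and the favorite site are
\[
\LX^*(t):=\sup_{x\in\mathbb{R}}\LX(t,x),\qquad
F^*(t):=\inf\{x:\ \LX(t,x)\vee\LX(t,x-)=\LX^*(t)\}.
\]

Singh \cite{Singh} showed that $X(t)$ is of order $t^\kappa$ when $\kappa<1$ and of order $t$ when $\kappa>1$. For a drifted Brownian potential, the limit law of $\LX^*(t)$ is due to Devulder \cite{Dev} when $\kappa\ge1$, and to Andreoletti, Devulder and V\'echambre \cite{ADV} when $\kappa<1$. V\'echambre \cite{V} treated spectrally negative potentials with $\kappa\neq1$. Most of his paper is devoted to the case $\kappa<1$, where he extends the analysis of valleys made in \cite{AD,ADV}. His later work \cite{Vas} on the almost sure behavior builds on the same construction. The purpose of this note is to prove the results of \cite{V} on the local time in a simpler way.

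\subsection{Main results}

The three theorems below are those of \cite{V}, with the same numbers. Put
\[
K:=\EE\Big[\Big(\int_0^\infty e^{V(x)}dx\Big)^{\kappa-1}\Big],\qquad
c:=2^\kappa\kappa^2\Gamma(\kappa)K,
\]
and, when $\kappa>1$, $m:=-2/\Psi_V(1)$.

\begin{theo}\label{th1}
If $\kappa>1$, then $\LX^*(t)/t^{1/\kappa}$ converges in distribution to the Fr\'echet law with index $\kappa$ and scale $(c/m)^{1/\kappa}$. That is, for all $a>0$,
\[
\PP\big(\LX^*(t)\le a t^{1/\kappa}\big)\underset{t\to\infty}{\longrightarrow}\exp\big(-(c/m)a^{-\kappa}\big).
\]
\end{theo}

\begin{theo}\label{th2}
If $\kappa>1$, then $mF^*(t)/t$ converges in distribution to the uniform law on $[0,1]$.
\end{theo}

Now let $0<\kappa<1$. Let $V^\uparrow$ and $\hat V^\uparrow$ be independent versions of $V$ and of $\hat V:=-V$ conditioned to stay positive, and put
\[
\cR:=\int_0^\infty e^{-V^\uparrow(x)}dx+\int_0^\infty e^{-\hat V^\uparrow(x)}dx .
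\]
The process $\hat V^\uparrow$ has the law of $\hat V$ seen from its overall infimum on $[0,\infty)$ (see Section \ref{sec:path}). We take this as its definition when $V$ has bounded variation. Let $\cY_1$ be the driftless subordinator with L\'evy measure $\mathcal{C}'\kappa z^{-\kappa-1}dz$. The constant $\mathcal{C}'>0$ has a specific value in \cite{V}, but it only sets the time scale and does not affect the laws below. Let $\cY_2$ be obtained by multiplying the jumps of $\cY_1$ by independent copies of $\cR$. Write $\Delta$ for jumps, let $\rho:=\inf\{s:\cY_2(s)>1\}$, and put
\[
\cI_1:=\sup_{s<\rho}\Delta\cY_1(s),\qquad
\cI_2:=\big(1-\cY_2(\rho-)\big)\frac{\Delta\cY_1(\rho)}{\Delta\cY_2(\rho)} .
\]

\begin{theo}\label{th3}
If $0<\kappa<1$, then $\LX^*(t)/t$ converges in distribution to $\cI:=\max\{\cI_1,\cI_2\}$.
\end{theo}

In \cite{V} this theorem is proved under two more assumptions, which we do not need: $V$ has unbounded variation, and $V(1)\in L^p$ for some $p>1$. Our proof also shows that $\EE[e^{-\lambda/\cI}]=\alpha(\lambda)/\beta(\lambda)$, where
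\begin{equation}\label{ab}
\alpha(\lambda):=\EE[e^{-\lambda\cR}],\qquad
\beta(\lambda):=1+\int_0^1\big(1-\alpha(\lambda z)\big)\kappa z^{-\kappa-1}dz .
\end{equation}

Here is the idea of the proof of Theorem \ref{th3}. Instead of $\LX^*(t)$ we study its inverse $\theta_h$, the first time at which the local time exceeds $h$ somewhere. We run the diffusion until it hits an independent exponential point $r$, and we read its local time from right to left, up to the first point $b$ where it reaches $\eps h$. By optional stopping, the mean time spent to the right of $b$ is $O(\eps h)$. To the left of $b$, the local time added after the first visit to $b$ stays nearly proportional to $e^{V(b)-V(\cdot)}$. The potential on that side has not yet been examined, so no conditioning appears. By lack of memory, what happened before the first visit to $b$ is a copy of the whole experiment. This gives two linear equations, which determine the limit of the Laplace transform of $\theta_h/h$.

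The argument needs no valleys, no estimate of the tail of $\int_0^\infty e^V$, no functional limit theorem and no separate study of the last valley. It uses no lemma of \cite{AD,ADV,V} and no estimate of \cite{Singh}. Besides textbook tools, it rests on the Ray--Knight theorems and on the classical decomposition of $V$ at its supremum.

Several ingredients come from earlier work. The process $Z$ below, its link with the local time and its stationary law are in Singh \cite{Singh}. So is the constant $c$, which he obtains from the excursion measure of $Z$. Stopping such a process at a high level, beyond which it follows the environment, is the idea of Kesten, Kozlov and Spitzer \cite{KKS}. For random walks in random environment, Fr\'echet limits analogous to Lemma \ref{lem:Z}(i) are proved in \cite{DG,Kol}, in the second paper by the method of \cite{KKS}. That the local time in a trap is nearly proportional to $e^{-V}$ is also at the heart of \cite{ADi,ADV,V}. Finally, for constant $\cR$, the ratio $\alpha/\beta$ is Darling's formula \cite{Dar} for a heavy-tailed sum divided by its largest term. Our contribution is the reduction to two linear equations, and the martingale proof of Lemma \ref{lem:Z}.

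Section \ref{sec:large} studies $Z$ and proves Theorems \ref{th1} and \ref{th2}. Section \ref{sec:path} explains how $\cR$ arises. Section \ref{sec:small} proves Theorem \ref{th3}.

\subsection{Facts and notations}\label{sec:facts}

For a function on $[0,\infty)$ we write $\|\cdot\|:=\|\cdot\|_1+\|\cdot\|_\infty$. As $x\to\pm\infty$ we have $V(x)/x\to\EE[V(1)]\in[-\infty,0)$. Hence $e^V$ on $[0,\infty)$ and $e^{-V}$ on $(-\infty,0]$ are bounded, integrable, and vanish at infinity. Put
\[
I:=\int_0^\infty e^{V(x)}dx,\qquad S:=\sup_{x\ge0}V(x).
\]
The variable $S$ is exponential with parameter $\kappa$ \cite[Corollary VII.2]{Ber}. The constant $K$ is finite, because $\EE[I^p]<\infty$ for $-1<p<\kappa$. For $p>0$, this holds since the $p$th moment of $\int_n^{n+1}e^V$ is at most $e^{n\Psi_V(p)}\EE[e^{pS}]$. For $p<0$, it holds since $\PP(I\le y)\le\PP(\inf_{[0,ey]}V\le-1)=O(y)$ as $y\to0$.

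We use the usual construction of $X$ (see \cite[Section 2]{Singh}). Let $B$ be a Brownian motion independent of $V$, with local time $\LB$. Put $A(x):=\int_0^xe^{V}$ and $T_V(s):=\int_0^se^{-2V(A^{-1}(B(u)))}du$. Then $X(t)=A^{-1}(B(T_V^{-1}(t)))$ and
\begin{equation}\label{lt}
\LX(t,x)=e^{-V(x)}\LB\big(T_V^{-1}(t),A(x)\big),\qquad \int_{\mathbb{R}}\LX(t,x)\,dx=t .
\end{equation}
In particular $\LX^*$ is continuous and non-decreasing. Let $H(b)$ be the hitting time of $b$ by $X$. For $b\ge0$,
\begin{equation}\label{back}
\big\|\LX(\infty,b-\cdot)-\LX(H(b),b-\cdot)\big\|\ \text{ is a.s.\ finite, and its law does not depend on } b .
\end{equation}
Indeed, the Markov property and the stationarity of the increments of $V$ reduce this to $b=0$. That case follows from \eqref{lt}, since $T_V^{-1}(\infty)$ is the time at which $B$ hits $A(\infty)<\infty$.

For $b>0$ and $x,z\ge0$, let $\sigma_b(z):=\inf\{s:\ e^{-V(b)}\LB(s,A(b))>z\}$ and
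\begin{gather*}
V_b(x):=V(b)-V(b-x),\qquad Z_b(x):=\LX(H(b),b-x),\\
\Lambda_b(z,x):=e^{-V(b-x)}\Big[\LB\big(\sigma_b(z),A(b-x)\big)-\LB\big(\sigma_b(0),A(b-x)\big)\Big].
\end{gather*}
Thus $\Lambda_b(z,\cdot)$ is the local time added to the left of $b$ while the local time at $b$ grows from $0$ to $z$. It is defined for all $z$, because $B$ is recurrent. Functions read from right to left are replaced by their right-continuous versions, so that $V_b$ has the law of $(V(x),\ x\ge0)$. We write $I_b$ and $S_b$ for the variables $I$ and $S$ computed from $V_b$. We collect what lies to the left of $b$ in
\[
\cP_b:=\Big(b,\ V_b,\ \big(\LX(t\wedge H(b),\cdot)\big)_{t\ge0},\ \Lambda_b\Big).
\]
Finally, let $W$ be a two-sided planar Brownian motion independent of $V$, and put
\[
Z(x):=e^{V(x)}\Big|\int_0^xe^{-V(y)/2}\,dW(y)\Big|^2,\qquad x\ge0 .
\]

\begin{lemma}\label{lem:RK}
Fix $0<b<r$.
\begin{itemize}
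\item[(i)] On $[0,b]$, the processes $Z_b$ and $Z$ have the same law.
\item[(ii)] The law of $\|z^{-1}\Lambda_b(z,\cdot)-e^{V_b}\|$ does not depend on $b$, and this variable tends to $0$ in probability as $z\to\infty$.
\item[(iii)] $\cP_b$ is independent of $(Z_r(x),\ 0\le x\le r-b)$.
\end{itemize}
\end{lemma}

\begin{proof}
We recall the Ray--Knight theorems \cite[Theorems XI.2.2 and XI.2.3]{RY}. Let $a>0$. When $B$ first hits $a$, its local time at $a-y$, for $0\le y\le a$, is distributed as the process $|W(y)|^2$. The local time added at $a-y$, for $y\ge0$, while the local time at $a$ grows from $0$ to $w$, is distributed as the process $wQ(y/w)$. Here $Q$ is a squared Bessel process of dimension $0$ started at $1$. It is continuous and eventually zero, hence bounded.

We apply this given $V$, with $a=A(b)$ and $w=ze^{V(b)}$. Note that $A(b)-A(b-x)=e^{V(b)}\int_0^xe^{-V_b}$. The first theorem and Brownian scaling give (i). They also show that the conditional law of $Z_b$ on $[0,y]$, for $y\le b$, depends only on $V_b$ on $[0,y]$. By the second theorem, $z^{-1}\Lambda_b(z,\cdot)-e^{V_b}$ has the law of
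\[
x\mapsto e^{V(x)}\Big[Q\Big(\frac1z\int_0^xe^{-V}\Big)-1\Big],
\]
with $Q$ independent of $V$. The bracket is bounded uniformly in $(x,z)$ and tends to $0$ locally uniformly in $x$. Since $e^V$ is integrable and vanishes at infinity, (ii) follows.

Given $V$, the path of $B$ until it hits $A(b)$, the point process of its excursions below $A(b)$, and the point process of its excursions above $A(b)$ are independent \cite[Chapter XII]{RY}. The first two determine $\cP_b$, and the third determines $Z_r$ on $[0,r-b]$. The conditional law of $\cP_b$ depends only on $V$ on $(-\infty,b]$. That of $Z_r$ on $[0,r-b]$ depends only on the increments of $V$ on $[b,r]$. These two parts of the potential are independent, which proves (iii).
\end{proof}

\section{Supremum of the local time when \texorpdfstring{$\kappa>1$}{kappa>1}}\label{sec:large}

\subsection{The local time at hitting times}

In this subsection $\kappa>0$ is arbitrary. For $u>0$ let $\tau_u:=\inf\{x\ge0:\ Z(x)>u\}$. Since $Z$ has no positive jumps, $Z\le u$ up to $\tau_u$, and $Z(\tau_u)=u$ when $\tau_u$ is finite.

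\begin{lemma}\label{lem:Z}
\leavevmode
\begin{itemize}
\item[(i)] As $u\to\infty$, $u^{-\kappa}\tau_u$ converges in distribution to the exponential law with parameter $c$. Equivalently, $\PP(\sup_{[0,r]}Z\le ar^{1/\kappa})\to\exp(-ca^{-\kappa})$ as $r\to\infty$, for all $a>0$. The same limit holds with $\LX^*(H(r))$ in place of $\sup_{[0,r]}Z$.
\item[(ii)] If $\kappa>1$, then $H(r)/r\to m$ in probability.
\item[(iii)] If $\kappa<1$, then $\EE\big[\int_0^{\tau_u}Z\big]\le u/\Psi_V(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M(x):=\int_{-\infty}^xe^{-V/2}dW$ and $\bar Z:=e^V|M|^2$. The variable $\bar Z(x)$ is a fixed function of the increments of $(V,W)$ shifted by $x$, so $\bar Z$ is stationary and ergodic. Conditioning on $V$, we see that $\bar Z(0)$ has the law of $I$ times an independent exponential variable of mean $2$. Therefore
\begin{equation}\label{moments}
2\kappa^2\EE[\bar Z(0)^{\kappa-1}]=c,\qquad\text{and}\qquad \EE[\bar Z(0)]=2\EE[I]=m\ \text{ if }\kappa>1 .
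\end{equation}
By the triangle inequality,
\begin{equation}\label{compare}
\big|\sqrt{Z}-\sqrt{\bar Z}\big|\le|M(0)|\,e^{V/2},
\end{equation}
and the right hand side is bounded and square integrable on $[0,\infty)$. When $\kappa>1$, the ergodic theorem thus gives $r^{-1}\int_0^rZ\to m$. Then (ii) follows from Lemma \ref{lem:RK}(i) and from \eqref{back} with $b=0$.

The process $M$ is a time-changed planar Brownian motion, so it does not vanish. The Laplacian of $|w|^{2p}$ is $4p^2|w|^{2p-2}$, and $e^{pV(x)-x\Psi_V(p)}$ is a martingale. By It\^o's formula, for $p>0$,
\begin{equation}\label{ito}
\bar Z(x)^p-\bar Z(0)^p-\int_0^x\big(2p^2\bar Z^{p-1}+\Psi_V(p)\bar Z^p\big)\quad\text{is a local martingale.}
\end{equation}
For $p=1$ the same holds for $Z$. If $\kappa<1$ then $\Psi_V(1)>0$, and stopping at $\tau_u$ gives (iii) by localization and monotone convergence.

For (i) we take $p=\kappa$, so that the last term in \eqref{ito} disappears. Let $\bar\tau_u:=\inf\{x\ge0:\bar Z(x)>u\}$, $\pi_u(s):=\PP(\bar\tau_u\le su^\kappa)$ and $T:=\bar\tau_u\wedge su^\kappa$. The local martingale stopped at $T$ is dominated by the integrable variable $u^\kappa+2\kappa^2\int_0^{su^\kappa}\bar Z^{\kappa-1}$. Hence
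\[
u^{-\kappa}\,\EE\big[\bar Z(T)^\kappa-\bar Z(0)^\kappa\big]=u^{-\kappa}\,\EE\Big[2\kappa^2\int_0^T\bar Z^{\kappa-1}\Big].
\]
On the left we may replace $\bar Z$ by $\bar Z\wedge u$, since $T=0$ when $\bar Z(0)>u$. By stationarity, this side then differs from $\pi_u(s)$ by at most $2\EE[(\bar Z(0)/u)^\kappa\wedge1]$, which tends to $0$. For the right hand side, \eqref{moments} and the ergodic theorem give
\[
\frac1y\sup_{x\le y}\Big|2\kappa^2\int_0^x\bar Z^{\kappa-1}-cx\Big|\underset{y\to\infty}{\longrightarrow}0
\]
almost surely, and in $L^1$ because ergodic averages are uniformly integrable. So this side equals $cu^{-\kappa}\EE[T]+o(1)$. We obtain
\[
\pi_u(s)=c\int_0^s(1-\pi_u(v))\,dv+o(1),
\]
uniformly for bounded $s$. By Gronwall's lemma, $\pi_u(s)\to1-e^{-cs}$. This is (i) for $\bar Z$. In terms of suprema, it passes to $Z$ by \eqref{compare}, and then to $\LX^*(H(r))$ by Lemma \ref{lem:RK}(i) and \eqref{back}.
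\end{proof}

\subsection{Proof of Theorems \ref{th1} and \ref{th2}}

Let $\kappa>1$. Fix $s\in(0,1)$ and $\eta\in(0,1-s)$. Put $r:=t/m$, $r_\pm:=(1\pm\eta)r$, and
\[
M_1:=\sup_{x\le sr}\LX(t,x),\qquad M_2:=\sup_{x\ge sr}\LX(t,x).
\]
By Lemma \ref{lem:Z}(ii), $H(r_-)\le t\le H(r_+)$ with probability tending to $1$. On this event $M_1-\LX^*(H(sr))$ is tight by \eqref{back}, and $M_2$ lies between the two variables $\sup_{[0,r_\pm-sr]}Z_{r_\pm}$. Each of them is independent of $\LX^*(H(sr))$, by Lemma \ref{lem:RK}(iii). We apply Lemmas \ref{lem:RK}(i) and \ref{lem:Z}(i), and let $\eta\to0$. This gives, for $a_1,a_2>0$,
\[
\PP\big(M_1\le a_1r^{1/\kappa},\ M_2\le a_2r^{1/\kappa}\big)\underset{t\to\infty}{\longrightarrow}\exp\big(-csa_1^{-\kappa}-c(1-s)a_2^{-\kappa}\big).
\]
The choice $a_1=a_2=am^{1/\kappa}$ proves Theorem \ref{th1}. Moreover, $rM_1^{-\kappa}$ and $rM_2^{-\kappa}$ converge jointly to independent exponential variables with parameters $cs$ and $c(1-s)$. So $\PP(M_1>M_2)$ and $\PP(M_1\ge M_2)$ both tend to $s$. Since $\PP(F^*(t)\le sr)$ lies between them, Theorem \ref{th2} follows. \qed

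\section{Path decomposition of the potential at its supremum}\label{sec:path}

Let $x^*\ge0$ be the point at which $V(x^*-)=S$. We use the following classical decomposition.

\begin{fact}\label{fact}
Given $S=s$, the processes $(S-V(x^*-x),\ 0\le x<x^*)$ and $(S-V(x^*+x),\ x\ge0)$ are independent. The first has the law of $V^\uparrow$ killed at its last passage time at $s$. The second has the law of $\hat V^\uparrow$.
\end{fact}

\begin{proof}
The excursions of $V$ below its running supremum, indexed by their level, form a Poisson point process stopped at the first infinite excursion, whose level is $S$ \cite[Theorems IV.10 and VII.1]{Ber}. Hence, given $S=s$, the path before $x^*$ has the law of $V$ up to its hitting time of $s$, conditioned on this time being finite. The law of its reversal is given by \cite[Theorem VII.18]{Ber}. The infinite excursion is independent of all this. It is the post-infimum process of $\hat V$, which has the law of $\hat V^\uparrow$ by \cite{Ber93}. See also \cite[Theorem 25]{Don}, noting that conditioning $\hat V$ to stay above a negative level only affects its path before the infimum.
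\end{proof}

For $\lambda>0$ and $0<\eps<1$, we define two functionals of $(V(x),\ x\ge0)$:
\[
F_\eps(V):=e^{-\lambda e^{-S}I}\,\one_{\{\eps e^S>1\}},\qquad
G_\eps(V):=e^{-\lambda\eps I}\,\one_{\{\eps e^S\le1\}} .
\]
The next lemma reflects the fact that $V$, seen from a high supremum, has a limiting shape. See \cite{BB} for general results of this kind.

\begin{lemma}\label{lem:shape}
If $0<\kappa<1$, then $\EE[\cR]<\infty$, so that $\beta(\lambda)<\infty$. As $\eps\to0$,
\[
\eps^{-\kappa}\,\EE[F_\eps(V)]\to\alpha(\lambda),\qquad
\eps^{-\kappa}\big(1-\EE[G_\eps(V)]\big)\to\beta(\lambda).
\]
\end{lemma}

\begin{proof}
Define $\cR_s$ like $\cR$, but stop the first integral at the last passage time of $V^\uparrow$ at $s$. Then $\cR_s$ increases to $\cR$ as $s\to\infty$. The variable $\eps e^S$ has density $\eps^\kappa\kappa z^{-\kappa-1}$ on $(\eps,\infty)$. By Fact \ref{fact}, given $\eps e^S=z$, the variable $e^{-S}I=\eps I/z$ has the law of $\cR_{\log(z/\eps)}$. So the two quantities in the statement equal
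\[
\int_1^\infty\EE\big[e^{-\lambda\cR_{\log(z/\eps)}}\big]\frac{\kappa\,dz}{z^{\kappa+1}}
\qquad\text{and}\qquad
1+\int_\eps^1\EE\big[1-e^{-\lambda z\cR_{\log(z/\eps)}}\big]\frac{\kappa\,dz}{z^{\kappa+1}} .
\]
The limits follow by dominated and by monotone convergence.

Next, stop the martingale $e^{V(x)}-\Psi_V(1)\int_0^xe^V$ when $\eps e^V$ reaches $1$, and let $x\to\infty$. This gives $\Psi_V(1)\EE[\eps I\one_{\{\eps e^S<1\}}]\le\eps^\kappa$. In other words, $\int_\eps^1\EE[\cR_{\log(z/\eps)}]\kappa z^{-\kappa}dz\le1/\Psi_V(1)$. Letting $\eps\to0$ shows that $\EE[\cR]<\infty$.
\end{proof}

\section{Supremum of the local time when \texorpdfstring{$0<\kappa<1$}{0<kappa<1}}\label{sec:small}

From now on $0<\kappa<1$. Let $\theta_h:=\inf\{t:\ \LX^*(t)>h\}$, so that $\{\LX^*(t)\le h\}=\{\theta_h\ge t\}$.

\subsection{Proof of Theorem \ref{th3}}

The theorem reduces to the following statement.

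\begin{prop}\label{prop}
For all $\lambda>0$, $\EE[e^{-\lambda\theta_h/h}]\to\alpha(\lambda)/\beta(\lambda)$ as $h\to\infty$.
\end{prop}

To see this, fix $a>0$. Let $\xi$ be the time of the first jump of $\cY_1$ larger than $a$, let $\cR':=\Delta\cY_2(\xi)/\Delta\cY_1(\xi)$, and put $\Theta_a:=\cY_2(\xi-)+a\cR'$. We claim that
\begin{equation}\label{inverse}
\{\cI\le a\}=\{\Theta_a\ge1\}.
\end{equation}
If $\xi<\rho$, then $\cI_1>a$ and $\Theta_a<\cY_2(\xi)\le1$. If $\xi>\rho$, then $\cI_1\le a$, $\cI_2\le\Delta\cY_1(\rho)\le a$ and $\Theta_a\ge\cY_2(\rho)\ge1$. If $\xi=\rho$, then $\cI_1\le a$ and $\cI_2=(1-\cY_2(\xi-))/\cR'$, which is at most $a$ exactly when $\Theta_a\ge1$. This proves \eqref{inverse}.

The time $\xi$ is exponential with parameter $\mathcal{C}'a^{-\kappa}$, and $\cR'$ is a copy of $\cR$. They are independent of each other and of the jumps of $(\cY_1,\cY_2)$ with $\Delta\cY_1\le a$. Therefore
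\[
\EE[e^{-\lambda\Theta_a/a}]
=\frac{\alpha(\lambda)\,a^{-\kappa}}{a^{-\kappa}+\int_0^a(1-\alpha(\lambda z/a))\kappa z^{-\kappa-1}dz}
=\frac{\alpha(\lambda)}{\beta(\lambda)} .
\]
So $\Theta_a/a$ has the law of $\Theta_1$, and Proposition \ref{prop} says that $\theta_h/h$ converges in distribution to $\Theta_1$. For all but countably many $a$ we get
\[
\PP(\LX^*(t)\le at)=\PP\Big(\frac{\theta_{at}}{at}\ge\frac1a\Big)
\underset{t\to\infty}{\longrightarrow}\PP\Big(\Theta_1\ge\frac1a\Big)=\PP(\Theta_a\ge1)=\PP(\cI\le a).
\]
This proves Theorem \ref{th3}, and shows that $1/\cI$ has the law of $\Theta_1$. \qed

\subsection{Proof of Proposition \ref{prop}}

Fix $\lambda,\gamma>0$. For $b>0$ put
\[
f_b:=e^{-\lambda\theta_h/h}\,\one_{\{\LX^*(H(b))>h\}},\qquad
g_b:=e^{-\lambda H(b)/h}\,\one_{\{\LX^*(H(b))\le h\}} .
\]
Both are functions of $\cP_b$, and $g_b$ is non-increasing in $b$. Let now $r$ be an exponential variable with parameter $q:=\gamma ch^{-\kappa}$, independent of $(V,B)$. Put $\phi_h:=\EE[f_r]$ and $\psi_h:=\EE[g_r]$. Since $\theta_h\ge H(r)$ when $\LX^*(H(r))\le h$,
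\begin{equation}\label{sandwich}
\phi_h\le\EE[e^{-\lambda\theta_h/h}]\le\phi_h+\psi_h .
\end{equation}
We also fix $\eps\in(0,1)$. Note that $\phi_h$ and $\psi_h$ do not depend on it. We write $\oP(1)$ for a variable that tends to $0$ in probability as $h\to\infty$, and $\oP(h):=h\,\oP(1)$.

\medskip
\noindent\textbf{Step 1: a renewal point.}
By Lemma \ref{lem:RK}(i), on an enlarged probability space we can extend $(Z_r(x),\ x\le r)$ to a copy of $Z$ independent of $r$. We still call it $Z$. Let $\tau:=\tau_{\eps h}$ and $D:=\int_0^\tau Z$. By Lemma \ref{lem:Z}(iii),
\begin{equation}\label{dust}
\EE[D]\le\eps h/\Psi_V(1).
\end{equation}
Since Lemma \ref{lem:RK}(iii) concerns deterministic points, we round $\tau$. Let $\tau'$ be the smallest multiple of $1/n$ strictly larger than $\tau$. By right-continuity we can choose $n=n(h)\ge h$ so large that $\sup_{[\tau,\tau']}|Z-\eps h|=\oP(1)$. Then
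\begin{equation}\label{right}
Z(\tau')=\eps h+\oP(h),\qquad \sup_{[0,\tau']}Z=\eps h+\oP(h),\qquad \int_0^{\tau'}Z=D+\oP(h).
\end{equation}
Let $\cA:=\{\tau'<r\}$, and on $\cA$ put $b:=r-\tau'$. By Lemma \ref{lem:Z}(i),
\begin{equation}\label{p}
\PP(\cA)=\EE[e^{-q\tau'}]\underset{h\to\infty}{\longrightarrow}p:=\frac1{1+\gamma\eps^\kappa}.
\end{equation}
The event $\{\tau'=y\}$ depends only on $Z$ on $[0,y]$. So Lemma \ref{lem:RK}(iii) gives, for any measurable $\Phi\ge0$,
\[
\EE[\Phi(\cP_b)\one_{\cA}]=\sum_y\PP(\tau'=y)\int_y^\infty\EE[\Phi(\cP_{s-y})]\,qe^{-qs}ds=\PP(\cA)\,\EE[\Phi(\cP_r)] .
\]
In other words,
\begin{equation}\label{renewal}
\text{given $\cA$, the variable $\cP_b$ has the (unconditional) law of $\cP_r$.}
\end{equation}
In particular $V_b$ is then a copy of $V$, and Lemma \ref{lem:RK}(ii) applies at the random point $b$.

\medskip
\noindent\textbf{Step 2: the local time after $H(b)$.}
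We show that
\begin{align}
|f_r|+|g_r-1|&\le\lambda D/h+\oP(1)&&\text{on }\cA^c,\label{off}\\
|f_r-f_b-g_bF_\eps(V_b)|+|g_r-g_bG_\eps(V_b)|&\le\lambda D/h+\oP(1)&&\text{on }\cA.\label{on}
\end{align}
On $\cA^c$, \eqref{right} and \eqref{back} give $\LX^*(H(r))\le\eps h+\oP(h)$ and $H(r)\le D+\oP(h)$. This proves \eqref{off}.

We now work on $\cA$. For $H(b)\le t\le H(r)$ put $z(t):=\LX(t,b)$. This grows from $0$ to $Z(\tau')=\eps h+\oP(h)$, so we may assume that it stays below $h$. Fix an integer $N\ge1$ and let $z_j:=jh/N$. If $j\ge1$ is the first index with $z(t)\le z_j$, then $\LX(t,b-\cdot)-Z_b$ lies between $\Lambda_b(z_{j-1},\cdot)$ and $\Lambda_b(z_j,\cdot)$. Hence
\[
\big\|\LX(t,b-\cdot)-Z_b-z(t)e^{V_b}\big\|
\le2\max_{j\le N}\big\|\Lambda_b(z_j,\cdot)-z_je^{V_b}\big\|+\frac hN\big\|e^{V_b}\big\| .
\]
We apply Lemma \ref{lem:RK}(ii) and then let $N\to\infty$. This shows that, uniformly in $t\in[H(b),H(r)]$,
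\begin{equation}\label{profile}
\big\|\LX(t,b-\cdot)-Z_b-z(t)e^{V_b}\big\|=\oP(h).
\end{equation}
The two profiles $Z_b$ and $z(t)e^{V_b}$ hardly overlap. Indeed, for $z\le h$ and any $k>0$,
\[
0\le\big\|Z_b+ze^{V_b}\big\|_\infty-\max\big\{\|Z_b\|_\infty,\ ze^{S_b}\big\}
\le\sup_{[0,k]}Z_b+h\sup_{[k,\infty)}e^{V_b}.
\]
For fixed $k$ the first term on the right is tight, by \eqref{renewal}, Lemma \ref{lem:RK}(i) and the fact that $\PP(r\le k)\to0$. Since $k$ is arbitrary, the difference in the middle is $\oP(h)$, uniformly in $z\le h$.

We have $\|Z_b\|_1=H(b)$ and $\|Z_b\|_\infty=\LX^*(H(b))$, and \eqref{right} bounds the local time to the right of $b$. So \eqref{profile} yields, uniformly in $t\in[H(b),H(r)]$,
\begin{align}
|t-H(b)-z(t)I_b|&\le D+\oP(h),\label{time}\\
\max\{\LX^*(t),\ \eps h\}&=\max\big\{\LX^*(H(b)),\ z(t)e^{S_b},\ \eps h\big\}+\oP(h).\label{sup}
\end{align}

By \eqref{renewal} and Lemma \ref{lem:Z}(i), $\PP(\LX^*(H(b))\le ah\mid\cA)$ tends to $\gamma/(\gamma+a^{-\kappa})$, which is continuous in $a>0$. The law of $S_b$ has no atom either. Discarding an event whose probability is, for large $h$, as small as we wish, we may thus assume that $\LX^*(H(b))/h$ and $\eps e^{S_b}$ are at distance at least some fixed $\eta>0$ from $1$. Three cases remain, and in each of them the conclusion holds up to an event of vanishing probability.
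\begin{itemize}
\item $\LX^*(H(b))>h$. Then $f_r=f_b$ and $g_r=g_b=0$.
\item $\LX^*(H(b))<h$ and $\eps e^{S_b}<1$. Then \eqref{sup} gives $\LX^*(H(r))<h$, so $f_r=f_b=0$. By \eqref{time},
\[
|H(r)-H(b)-\eps hI_b|\le D+\oP(h).
\]
\item $\LX^*(H(b))<h$ and $\eps e^{S_b}>1$. Then \eqref{sup} gives $\LX^*(H(r))>h$, so $f_b=g_r=0$ and $H(b)<\theta_h<H(r)$. Since $\LX^*(\theta_h)=h$, \eqref{sup} also gives $z(\theta_h)=he^{-S_b}+\oP(h)$. By \eqref{time},
\[
|\theta_h-H(b)-he^{-S_b}I_b|\le D+\oP(h).
\]
\end{itemize}
In each case \eqref{on} follows, because $x\mapsto e^{-\lambda x}$ is $\lambda$-Lipschitz on $[0,\infty)$.

\medskip
\noindent\textbf{Step 3: decoupling.}
Let $\Phi$ be a measurable functional with values in $[0,1]$, not depending on $h$. We claim that
\begin{equation}\label{mix}
\EE[g_r\Phi(V_r)]=\psi_h\,\EE[\Phi(V)]+o(1).
\end{equation}
The process $V_r$ has the law of $V$ for every $h$. By approximation in $L^1$, we may therefore assume that $\Phi$ depends only on the path on some interval $[0,k]$. Then $\tilde g:=g_{r-k}\one_{\{r>k\}}$ is independent of $\Phi(V_r)$. By lack of memory $\EE[\tilde g]=e^{-qk}\EE[g_r]\le\EE[g_r]$, and by monotonicity $\tilde g\ge g_r$ on $\{r>k\}$. Hence
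\[
\EE|g_r-\tilde g|\le2\EE[(g_r-\tilde g)^+]\le2\PP(r\le k)\underset{h\to\infty}{\longrightarrow}0,
\]
which proves \eqref{mix}.

\medskip
\noindent\textbf{Step 4: two linear equations.}
Let $(\phi,\psi)$ be a limit point of $(\phi_h,\psi_h)$ as $h\to\infty$. The left hand sides of \eqref{off} and \eqref{on} are bounded, so we can take expectations. Using \eqref{dust}, \eqref{p}, \eqref{renewal} and \eqref{mix}, we get for every $\eps\in(0,1)$
\[
\phi=p\phi+p\psi\,\EE[F_\eps(V)]+O(\eps),\qquad
\psi=1-p+p\psi\,\EE[G_\eps(V)]+O(\eps),
\]
where both errors are at most $\lambda\eps/\Psi_V(1)$ in absolute value. We divide by $p\eps^\kappa$ and use $1-p=\gamma p\eps^\kappa$:
\[
\gamma\phi=\psi\,\frac{\EE[F_\eps(V)]}{\eps^\kappa}+O(\eps^{1-\kappa}),\qquad
\psi\Big(\gamma+\frac{1-\EE[G_\eps(V)]}{\eps^\kappa}\Big)=\gamma+O(\eps^{1-\kappa}).
\]
Since $\kappa<1$, the errors vanish as $\eps\to0$. Lemma \ref{lem:shape} then gives $\gamma\phi=\psi\alpha(\lambda)$ and $\psi(\gamma+\beta(\lambda))=\gamma$. These equations determine the limit point, so
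\[
\phi_h\underset{h\to\infty}{\longrightarrow}\frac{\alpha(\lambda)}{\gamma+\beta(\lambda)},\qquad
\psi_h\underset{h\to\infty}{\longrightarrow}\frac{\gamma}{\gamma+\beta(\lambda)} .
\]
We insert this in \eqref{sandwich} and let $\gamma\to0$. Proposition \ref{prop} follows. \qed

\begin{thebibliography}{99}

\bibitem{AD} P. Andreoletti and A. Devulder. Localization and number of visited valleys for a transient diffusion in random environment. \emph{Electron. J. Probab.} 20, 2015.

\bibitem{ADV} P. Andreoletti, A. Devulder and G. V\'echambre. Renewal structure and local time for diffusions in random environment. \emph{ALEA Lat. Am. J. Probab. Math. Stat.} 13:863--923, 2016.

\bibitem{ADi} P. Andreoletti and R. Diel. Limit law of the local time for Brox's diffusion. \emph{J. Theoret. Probab.} 24:634--656, 2011.

\bibitem{BB} M. Barczy and J. Bertoin. Functional limit theorems for L\'evy processes satisfying Cram\'er's condition. \emph{Electron. J. Probab.} 16:2020--2038, 2011.

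\bibitem{Ber93} J. Bertoin. Splitting at the infimum and excursions in half-lines for random walks and L\'evy processes. \emph{Stochastic Process. Appl.} 47:17--35, 1993.

\bibitem{Ber} J. Bertoin. \emph{L\'evy Processes}. Cambridge University Press, 1996.

\bibitem{Dar} D. A. Darling. The influence of the maximum term in the addition of independent random variables. \emph{Trans. Amer. Math. Soc.} 73:95--107, 1952.

\bibitem{Dev} A. Devulder. The maximum of the local time of a diffusion process in a drifted Brownian potential. In \emph{S\'eminaire de Probabilit\'es XLVIII}, Lecture Notes in Math. 2168. Springer, 2016.

\bibitem{DG} D. Dolgopyat and I. Goldsheid. Quenched limit theorems for nearest neighbour random walks in 1D random environment. \emph{Comm. Math. Phys.} 315:241--277, 2012.

\bibitem{Don} R. A. Doney. \emph{Fluctuation Theory for L\'evy Processes}. Lecture Notes in Math. 1897. Springer, 2007.

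\bibitem{KKS} H. Kesten, M. V. Kozlov and F. Spitzer. A limit law for random walk in a random environment. \emph{Compositio Math.} 30:145--168, 1975.

\bibitem{Kol} A. Ko{\l}odziejska. On favourite sites of a random walk in moderately sparse random environment. arXiv:2407.01206, 2024.

\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition. Springer, 1999.

\bibitem{Singh} A. Singh. Rates of convergence of a transient diffusion in a spectrally negative L\'evy potential. \emph{Ann. Probab.} 36:279--318, 2008.

\bibitem{V} G. V\'echambre. Path decomposition of a spectrally negative L\'evy process, and local time of a diffusion in this environment. arXiv preprint, first posted in May 2016.

\bibitem{Vas} G. V\'echambre. Almost sure behavior for the local time of a diffusion in a spectrally negative L\'evy environment. arXiv:1703.08035, 2017.

\end{thebibliography}

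\end{document}
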